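\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{thmOne}{Theorem \ref{Thm: One}}
\newtheorem*{thmTwo}{Theorem \ref{Thm: Two}}
\newtheorem*{thmCoh}{Theorem \ref{Thm: Coherent}}
\theoremstyle{definition}
\newtheorem*{conjecture}{Conjecture}
\newtheorem*{remark}{Remark}

\newcommand{\bd}{\partial}
\newcommand{\defn}[1]{\textbf{#1}}

\begin{document}

\title{Counting the summands of a twisted unknot}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Teragaito conjectured that a knot obtained by twisting the unknot has at most two prime summands. We prove this when the prime decomposition can be realized by spheres that each meet the twisting circle twice. A single such sphere is enough, unless it cuts off a 1-bridge braid. We also prove the conjecture when the twisting circle crosses a spanning disc of the unknot always in the same direction, and show that in this case a composite twisted unknot is a sum of two 1-bridge braids. The general conjecture is not settled here. The proofs combine a sutured manifold inequality for 2-handle additions with graphs of intersection.
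\end{abstract}
\maketitle

\section{Introduction}

Scharlemann \cite{S} proved that changing one crossing of the unknot never produces a composite knot. A crossing change is a full twist on two strands, and on more strands the situation is different: Motegi and Shibuya \cite{MS} found a full twist that turns the unknot into a composite knot. This paper is about the number of prime summands that a twist can create.

The following notation is fixed throughout. The knots $U$ and $C$ are disjoint unknots in $S^3$. Surgery on $C$ with slope $1/n$, $n \neq 0$, returns $S^3$ and carries $U$ to a knot $K$, called a \defn{twisted unknot}. The core $C^*$ of the surgery solid torus is again unknotted. We write $X$ for the common exterior of $U \cup C$ and $K \cup C^*$, and $e \subset \bd X$ for a meridian of $C^*$. A \defn{decomposing sphere} for $K$ meets $K$ transversally in two points and has a knotted arc on each side. Its \defn{weight} is the number of points in which it meets $C^*$. We use $\eta(\cdot)$ for an open regular neighborhood, $E(\cdot)$ for a knot exterior, and $N[b]$ for a 3--manifold $N$ with a 2--handle added along $b \subset \bd N$.

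\subsection{Composite twisted unknots}

Bounds on $n$ were found by Motegi \cite{M} and Teragaito \cite{Te}. The latter showed that $|n| = 1$ if $K$ has a decomposing sphere of weight two. That hypothesis was later removed, and particular composite knots have been ruled out.

\begin{theorem*}
Let $K$ be a twisted unknot.
\begin{itemize}
\item If $K$ is composite then $n = \pm 1$ \cite{GS, HM}.
\item $K$ is not a sum $T(2,p) \# T(2,q) \# T(2,r)$ of torus knots with $p,q,r \geq 3$ odd \cite{A}.
\end{itemize}
\end{theorem*}

The second statement is a case of the following conjecture.

\begin{conjecture}[Teragaito; see \cite{A}]
A twisted unknot has at most two prime summands.
\end{conjecture}

Our results restrict the position of the twisting circle and allow the summands to be arbitrary, apart from one exception in Theorem \ref{Thm: One}.

\subsection{Spheres of weight two}

Two disjoint decomposing spheres express $K$ as a sum of three knots, one of which lies between the spheres.

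\begin{thmTwo}
If a twisted unknot has two disjoint decomposing spheres of weight two, then the summand between them is trivial. In particular, the conjecture holds whenever the prime decomposition is realized by disjoint spheres of weight two.
\end{thmTwo}

Let $W \subset S^3$ be an unknotted solid torus with a meridian disc $\Delta$. A \defn{1-bridge braid} is a knot made from two arcs: an arc in $\bd W$ that crosses $\bd \Delta$ always in the same direction, and an unknotted arc in the ball $W - \eta(\Delta)$. These are the knots in $S^3$ given by the 0- and 1-bridge braids of \cite{G}. They include the torus knots. Each is the closure of a positive or a negative braid, and so is fibered.

\begin{thmOne}
Suppose that a twisted unknot $K$ has a decomposing sphere of weight two. Then either $K$ has exactly two prime summands, or the knot on one side of the sphere is a 1-bridge braid.
\end{thmOne}

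For instance, one sphere of weight two implies the conjecture for $K$ if no prime summand of $K$ is fibered.

\subsection{Coherent twists}

Call the twist \defn{coherent} if $U$ bounds a disc that $C$ crosses always in the same direction. In this case no hypothesis on decomposing spheres is needed.

\begin{thmCoh}
If a coherent twist of the unknot produces a composite knot $K$, then $K$ has exactly two prime summands and both are 1-bridge braids. Moreover, every decomposing sphere can be isotoped to have weight two.
\end{thmCoh}

Such twists exist. Let $k$ be a $(p,q)$ curve on a Heegaard torus $T$, and let $C$ be a $(1,1)$ curve meeting it minimally. Remove from $k$ a short arc disjoint from $C$, leaving an arc $\delta$, and let $U$ bound the disc $\delta \times [-1,1] \subset T \times [-1,1]$. Surgery on $C$ with the framing given by $T$ turns $T$ into a decomposing sphere when $|p|, |q|, |p-q| \geq 2$. Up to mirror images, the summands are $T(p,p-q)$ and $T(q,p-q)$. For other examples, and a conjectural description of all composite twisted unknots, see \cite{GS}.

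Sections \ref{Sec: Sutured}--\ref{Sec: Sutures} derive an inequality from a theorem of Taylor, and Sections \ref{Sec: One} and \ref{Sec: Two} apply it. Section \ref{Sec: Coherent} treats coherent twists and does not use sutured manifolds.

\section{Sutured Manifolds}\label{Sec: Sutured}

We need only one kind of sutured manifold. Let $N$ be a compact orientable 3--manifold whose boundary is a connected surface of genus two. Let $\gamma \subset \bd N$ consist of three non-separating curves that cut $\bd N$ into pairs of pants $R_-$ and $R_+$. The pair $(N,\gamma)$ is \defn{taut} if $N$ is irreducible and each of $R_\pm$ is incompressible and minimizes the Thurston norm among homologous surfaces with the same boundary.

Let $b$ be a component of $\gamma$ and $Q \subset N$ a properly embedded surface. A \defn{$b$-boundary compressing disc} for $Q$ is a disc whose interior misses $Q$ and whose boundary consists of an arc of $b$ and an arc in $Q$. The next theorem is proved in \cite{T1}. We quote the part of the formulation in \cite[Theorem 2.1]{T2} that we use.

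\begin{theorem}[Taylor]\label{Thm: Taylor}
Let $(N,\gamma)$ be taut and let $y \in H_2(N[b], \bd N[b])$ be non-zero. Let $Q \subset N$ be a compact orientable surface that meets $b$, meets $\gamma$ minimally, and has no component that is a sphere or a disc missing $\gamma$. Then at least one of the following holds:
\begin{enumerate}
\item $Q$ is compressible or has a $b$-boundary compressing disc.
\item $N[b]$ has a lens space summand.
\item $(N[b], \gamma - b)$ has a taut hierarchy whose first surface represents $\pm y$, and the cocore of the 2--handle can be properly isotoped off that surface.
\item $-2\chi(Q) + |\bd Q \cap \gamma| \geq 2|\bd Q \cap b|$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{Cor: Solid torus}
Suppose that $N$ is irreducible, that $\bd N$ is incompressible, and that $N[b]$ is a solid torus. Let $Q$ be a connected, orientable, incompressible surface with $\chi(Q) < 0$ that meets $\gamma$ minimally and has no $b$-boundary compressing disc. Then
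\[
-2\chi(Q) \geq |\bd Q \cap b| - |\bd Q \cap (\gamma - b)|.
\]
\end{corollary}

\begin{proof}
We may assume that $Q$ meets $b$. A surface of norm zero with three boundary curves has a disc component, and no curve of $\gamma$ bounds a disc. So $(N,\gamma)$ is taut, as in \cite[Lemma 4.1]{T2}. Apply Theorem \ref{Thm: Taylor} with $y$ the class of a meridian disc. Conclusions (1) and (2) contradict the hypotheses. In (3), the first surface is incompressible and represents $\pm y$, so one of its components is a meridian disc. If the cocore missed this disc, then $\bd N$ would be compressible. Thus (4) holds, and it is the stated inequality.
\end{proof}

\section{From a Sphere to a Heegaard Torus}\label{Sec: Torus}

From now on $K$ is a composite twisted unknot. Since $n = \pm 1$, the curve $e$ meets a meridian of $C$ once.

\begin{lemma}\label{Lem: No local knots}
The manifold $X$ is irreducible. If a ball disjoint from $C^*$ meets $K$ in a single arc, then that arc is unknotted. Every decomposing sphere has weight at least two.
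\end{lemma}

\begin{proof}
If $K \cup C^*$ were split, then $K$ would be trivial. A ball disjoint from $C^*$ survives the surgery, so its arc gives a summand of $U$. A decomposing sphere therefore meets $C^*$, and it does so an even number of times.
\end{proof}

Let $S$ be a decomposing sphere of weight two, bounding balls $B_1$ and $B_2$. Put $t_i = K \cap B_i$, and let $K_i$ be the corresponding summand. Because $C^*$ is unknotted, so are both arcs $C^* \cap B_i$. Hence $V_i = B_i - \eta(C^*)$ is a solid torus with $e$ as a longitude.

Now pass to the 3--sphere containing $U$. The curve $e$ is also a longitude of $C$, so the solid torus around $C$ is a product region between an annulus in $\bd V_1$ and an annulus in $\bd V_2$. Collapsing it gives a Heegaard splitting $V_1 \cup_T V_2$ of $S^3$. The torus $T$ contains $e$ and meets $U = t_1 \cup t_2$ in two points $x$ and $y$.

Put $T^\circ = T - \eta(\{x,y\})$ and $N_i = V_i - \eta(t_i)$. Then
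\[
E(U) = N_1 \cup_{T^\circ} N_2 \qquad \text{and} \qquad N_i[e] = E(K_i).
\]
If $\delta \subset T$ is any arc from $x$ to $y$ that misses $e$, then $K_i$ is the knot $t_i \cup \delta$ in the 3--sphere obtained from $V_i$ by attaching a solid torus with meridian $e$.

The next lemma uses two observations about arcs in solid tori that also appear in \cite[Section 3]{T3}.

\begin{lemma}\label{Lem: One side}
Suppose that $K_2$ is composite.
\begin{enumerate}
\item $V_1$ has a meridian disc $\Delta$ missing $t_1$, and $t_1$ is unknotted in $V_1 - \eta(\Delta)$.
\item If $m = \bd \Delta$, then $N_2[m]$ is a solid torus, and a meridian $\mu$ of $t_2$ generates its fundamental group.
\item $N_2$ is irreducible and has incompressible boundary.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $T^\circ$ compresses in $N_i$. The compressing disc either is a meridian disc of $V_i$ or cuts off a ball containing $t_i$. Either way some meridian disc misses $t_i$, and $t_i$ is unknotted in the complementary ball by Lemma \ref{Lem: No local knots}. Then $N_i$ is a genus two handlebody, so the group of $K_i$ has two generators. Such knots are prime \cite{N}. Hence $T^\circ$ is incompressible in $N_2$.

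The group $\pi_1(T^\circ)$ does not inject into $\pi_1(E(U)) = \mathbb{Z}$, so $T^\circ$ compresses in $N_1$. This proves (1). Since $t_1$ is unknotted in its ball, $E(U)$ is obtained from $N_2[m]$ by adding a collar on an annulus. This proves (2).

The manifold $N_2$ lies in $S^3$ and has connected boundary, so it is irreducible. The handle addition lemma \cite{J} says that if $\bd N_2$ is compressible and $\bd N_2 - \mu$ is not, then $N_2[\mu]$ has incompressible boundary. Here $\bd N_2 - \mu$ is a copy of $T^\circ$ and $N_2[\mu] = V_2$. So $\bd N_2$ is incompressible.
\end{proof}

Until the end of Section \ref{Sec: Sutures} we assume that $K_2$ is composite, and we write $N = N_2$ and $E = N[e] = E(K_2)$.

\section{Summing Surfaces}\label{Sec: Summing}

The surface $T^\circ - \eta(e)$ is a four-holed sphere contained in $\bd E$. A simple closed curve in it that is essential in $\bd N$ has one of four types:
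\begin{enumerate}
\item[(a)] It is parallel to $e$ in $T^\circ$.
\item[(b)] It bounds a disc in $T - e$ containing $x$ and $y$.
\item[(c)] It is parallel to $\mu$ in $\bd N$.
\item[(d)] It is parallel to $e$ in $T$ and separates $x$ from $y$ in $T - e$.
\end{enumerate}
Curves of types (a) and (b) are inessential in $\bd E$. Curves of types (c) and (d) are meridians of $K_2$.

A \defn{summing surface} is a connected planar surface $Q$, properly embedded in $N$ with $\bd Q \subset T^\circ - e$, such that:
\begin{itemize}
\item two components of $\bd Q$ are meridians of $K_2$, and the others are inessential in $\bd E$;
\item an arc in $Q$ joining the two meridians is not homotopic in $E$, relative to its endpoints, into $\bd E$.
\end{itemize}
We call such an arc a \defn{cross arc}. The image of $\pi_1(Q)$ in $\pi_1(E)$ is generated by either meridian. So the second condition does not depend on the cross arc, and it is unaffected by isotoping curves of type (a) across $e$.

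A decomposing annulus of $E$, made transverse to the cocore of the 2--handle and then punctured, is a summing surface. A summing surface is \defn{minimal} if it has the least possible number of boundary components.

\begin{lemma}\label{Lem: Not annulus}
A summing surface has at least three boundary components.
\end{lemma}

\begin{proof}
Otherwise it is an essential meridional annulus $Q$ in $E$, which cuts $E$ into two non-trivial knot exteriors. One of them, $E'$, misses the 2--handle. So $E' \subset N$, and the two curves of $\bd Q$ cobound the annulus $E' \cap \bd N$.

If they have type (c), we may take this annulus to miss $m$, and $Q$ is an incompressible annulus in the solid torus $N[m]$. If they have type (d), then $Q$ is an incompressible annulus in the solid torus $V_2$. In both cases $E'$ is one of the complementary pieces. But an incompressible annulus cuts a solid torus into solid tori.
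\end{proof}

The next lemma is a version, for this situation, of the reduction in \cite[Section 3]{T2}.

\begin{lemma}\label{Lem: Minimal}
Let $Q$ be a minimal summing surface. Then the curves of $\bd Q$ are essential in $\bd N$, and $Q$ is incompressible. If $\bd Q$ meets $m$ minimally, then $Q$ has no $m$-boundary compressing disc.
\end{lemma}

\begin{proof}
An innermost inessential boundary curve could be capped off, contrary to minimality. The boundary of a compressing disc is null-homotopic in $E$, so it cannot separate the two meridians in $Q$. After compressing, the piece containing both meridians would be a summing surface with fewer boundary components.

Suppose that a disc has boundary $\xi \cup \zeta$, with $\xi \subset m$ and $\zeta \subset Q$, and has interior disjoint from $Q$. The arc $\zeta$ is essential in $Q$, because $\bd N$ is incompressible and $\bd Q$ meets $m$ minimally. Since $Q$ is incompressible, $\xi$ is not parallel in $\bd N$ into $\bd Q$. Both ends of $\xi$ lie on the same side of $Q$. Let $Q'$ be the result of the boundary compression. Every component of $Q'$ has fewer boundary components than $Q$.

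\textbf{Case 1:} $e$ can be isotoped in $T^\circ$ to miss $\bd Q \cup \xi$.

Then $\xi \subset \bd E$, so $\zeta$ is not a cross arc. If $\zeta$ joins distinct boundary curves, then one of them is inessential in $\bd E$, and the new boundary curve is homotopic in $\bd E$ to the other. Some cross arc misses $\zeta$, so $Q'$ is a summing surface.

Suppose instead that $\zeta$ joins a curve $z$ to itself. Then $Q' = Q_1 \sqcup Q_2$, with new boundary curves $z_1$ and $z_2$. If one piece, say $Q_2$, has no meridian among its old boundary curves, then $z_2$ is null-homotopic in $E$ and hence inessential in $\bd E$. So $z_1$ is homotopic to $z$, and $Q_1$ is a summing surface.

Otherwise $z$ is inessential in $\bd E$ and each $Q_i$ contains one of the meridians. Then $z_i$ is essential in $\bd E$ and misses a meridian, so it is a meridian. A cross arc of $Q$ is the concatenation of a cross arc of $Q_1$, an arc of $z$, and a cross arc of $Q_2$. The first and last cannot both be homotopic into $\bd E$, so $Q_1$ or $Q_2$ is a summing surface. Each outcome contradicts minimality.

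\textbf{Case 2:} Case 1 does not apply.

Then $\bd Q$ has no curve of type (a), since we could place $e$ beside such a curve, on a side where $\xi$ does not end. By Lemma \ref{Lem: Not annulus} it has curves of type (b). One of them, $z$, bounds a once-punctured torus $T_0 \subset T^\circ$ that contains $e$ and no other curve of $\bd Q$. The arc $\xi$ must be an essential arc of $T_0$. Thus $Q' = Q_1 \sqcup Q_2$, and the new curves $z_1, z_2$ bound the annulus $A = T_0 - \eta(\xi)$.

A curve of type (d) cannot miss $z$. So all boundary curves of $Q_1$ other than $z_1$ are inessential in $T$, and $z_1$ is null-homologous in $V_2$. It is therefore a meridian of $V_2$ and has intersection number $\pm 1$ with $e$. Consequently the image of $\pi_1(T_0)$ in $\pi_1(E)$ is generated by $z_1$.

Let $Q''$ be $Q_1 \cup A \cup Q_2$, with $A$ pushed into $N$. It is connected and planar, with boundary $\bd Q - z$. If both meridians lie in the same $Q_i$, then $Q$ and $Q''$ share a cross arc. If not, they have cross arcs that agree in $Q_1$ and $Q_2$ and differ by a loop in $T_0$. In $E$ that loop is a power of $z_1$, and it can be slid through $Q_1$ to a power of the meridian at the start of the arc. In either event $Q''$ is a summing surface, contrary to minimality.
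\end{proof}

\section{Placing Sutures on $\bd N$}\label{Sec: Sutures}

Let $z \subset T^\circ$ be a simple closed curve meeting $m$ minimally. An arc of $z - m$ is \defn{returning} if both of its ends lie on the same side of $m$. Let $r(z)$ be the number of returning arcs. This is the quantity denoted $\mathcal{M}_b$ in \cite{T2}. The two sides of $m$ carry equally many returning arcs, so $r(z)$ is even. Each returning arc cuts off from the annulus $T - m$ a disc containing $x$ or $y$. Discs on opposite sides of $m$ are disjoint, so each contains exactly one of the two points.

\begin{lemma}\label{Lem: Returning}
We have $r(e) \geq 2$. If $r(z) \leq 2$ for some curve $z$ of type (a) or (b), then $K_1$ is a 1-bridge braid.
\end{lemma}

\begin{proof}
The curves $e$ and $m$ have intersection number $\pm 1$. If $r(e) = 0$, they meet once. Then an arc $\delta$ from $x$ to $y$ misses both, and $K_1 = t_1 \cup \delta$ is trivial. So $r(e) \geq 2$.

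For the second claim it is enough to find an arc $\delta$ from $x$ to $y$ that misses $e$ and crosses $m$ always in the same direction. A curve $z$ of type (b) bounds a neighborhood of an arc $\delta$ missing $e$, which we take to meet $m$ minimally. If $\delta$ changed direction, then $z$ would have two returning arcs there and one at each end of $\delta$. So $r(z) \leq 2$ implies that $\delta$ is the required arc.

It remains to treat $r(e) = 2$. Form a graph whose vertices are the regions of $T - (e \cup m)$ and whose edges are dual to the arcs of $m - e$. It is connected, since $T - e$ is. Two of the regions are bigons, one containing $x$ and the other $y$, on opposite sides of $m$. Direct all edges across $m$ in the direction that leaves the bigon containing $x$.

Let the \emph{excess} of a region be its out-degree minus its in-degree. The two bigons have excess $1$ and $-1$. Every other region lies between consecutive non-returning arcs of $e$. It has one incoming and one outgoing edge, with one more outgoing edge if it adjoins the returning arc around $x$, and one more incoming edge if it adjoins the returning arc around $y$.

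Suppose that the set of regions reachable from the first bigon omits the second. Its total excess is then at least $1 - 1 = 0$. But no edge leaves this set and some edge enters it, so its total excess is negative. Hence there is a directed path between the bigons, and a shortest one gives $\delta$.
\end{proof}

\begin{proposition}\label{Prop: Inequality}
A minimal summing surface $Q$ satisfies
\[
2\big(|\bd Q| - 2\big) \;\geq\; \sum_{z \subset \bd Q} r(z).
\]
\end{proposition}

\begin{proof}
Isotope $e \cup \bd Q$ to meet $m$ minimally. Since $r(e) \geq 2$, all returning arcs of $e \cup \bd Q$ on one side of $m$ surround $x$, and all those on the other side surround $y$. Let $m' \subset T - m$ be a core of that annulus which separates the two families and crosses each non-returning arc once.

The curves $\gamma = m \cup m' \cup \mu$ are non-separating and cut $\bd N$ into two pairs of pants. They form no bigon with $\bd Q$, and each curve $z \subset \bd Q$ satisfies
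\[
|z \cap m| - |z \cap (m' \cup \mu)| = r(z).
\]
By Lemmas \ref{Lem: One side}, \ref{Lem: Not annulus} and \ref{Lem: Minimal}, Corollary \ref{Cor: Solid torus} applies with $b = m$. Since $Q$ is planar, $-\chi(Q) = |\bd Q| - 2$.
\end{proof}

\section{One Sphere of Weight Two}\label{Sec: One}

\begin{theorem}\label{Thm: One}
Suppose that a twisted unknot $K$ has a decomposing sphere of weight two. Then either $K$ has exactly two prime summands, or the knot on one side of the sphere is a 1-bridge braid.
\end{theorem}

\begin{proof}
If $K$ has at least three prime summands, label the sides so that $K_2$ is composite. Let $Q$ be a minimal summing surface. It has $q = |\bd Q| - 2$ boundary curves of types (a) and (b), and $q \geq 1$ by Lemma \ref{Lem: Not annulus}. If $K_1$ is not a 1-bridge braid, then each of them has $r \geq 4$ by Lemma \ref{Lem: Returning}. Proposition \ref{Prop: Inequality} then gives $2q \geq 4q$, which is false.
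\end{proof}

\section{Two Spheres of Weight Two}\label{Sec: Two}

We first show that a counterexample to Theorem \ref{Thm: Two} would be a cyclic sum of three tangles.

\begin{proposition}\label{Prop: Cyclic}
Suppose that $S_1$ and $S_2$ are disjoint decomposing spheres of weight two, and that the summand between them is non-trivial. Then there are three discs with disjoint interiors and a common boundary circle $a$, disjoint from $K \cup C^*$, such that:
\begin{itemize}
\item each disc meets $K$ once and $C^*$ once;
\item each of the three complementary balls meets $K$ in a knotted arc.
\end{itemize}
\end{proposition}

\begin{proof}
Let $B_1$ and $B_2$ be the disjoint balls bounded by $S_1$ and $S_2$. In the region between them, $C^*$ consists of two arcs $L$ and $R$, each running from $S_1$ to $S_2$. Let $V_0$ be this region with $\eta(L \cup R)$ removed. Put $Q_i = S_i \cap X$ and $Q = Q_1 \cup Q_2$. Compressing $Q$ would give a decomposing sphere of smaller weight, so $Q$ is incompressible.

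Choose a spanning disc $D$ for $U$ with $p = |D \cap C|$ minimal, and put $P = D \cap X$. Then $P$ is incompressible. Make $\bd P$ and $\bd Q$ meet minimally, and remove inessential circles of $P \cap Q$. No arc of $P \cap Q$ is inessential in $Q$, since an outermost one would give an isotopy reducing $p$.

The arcs of $P \cap Q$ have $4p + 4$ endpoints, four of them on the torus around $K$. Call the pieces obtained by cutting $P$ along $Q$ its \emph{faces}. Then
\begin{equation}\label{Eq: Faces}
\sum_F \chi(F) = (1-p) + (2p+2) = p+3.
\end{equation}

An arc in $Q_i$ is a \emph{loop} if both ends are at $L$ or both are at $R$, a \emph{span} if it joins $L$ to $R$, and a \emph{tail} if it joins $L$ or $R$ to $K$. Let $\ell_i$, $s_i$ and $\tau_i$ count these arcs. Either $\tau_i = 2$, or $\tau_i = 0$ and one arc joins the two points of $K \cap S_i$. Counting endpoints gives
\begin{equation}\label{Eq: Arcs}
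\ell_i + s_i = p - \tau_i/2.
\end{equation}

\textbf{Step 1:} Some face in $V_0$ is a disc that has no span and runs along $K$ at most once.

Consider first a disc face in $B_i$ that does not run along $K$. Its boundary crosses $e$ and contains an even number of loops. If it contained none, it would cross $e$ always in the same direction. It would then be a meridian disc of $B_i - \eta(C^*)$ that misses $K$ and meets $e$ once, and $K \cap B_i$ would be unknotted, as in Lemma \ref{Lem: Returning}. So it contains at least two loops.

Exactly one face in $B_i$ runs along $K$. If $\tau_i = 0$ that face is not a disc, since $K \cap B_i$ is not parallel into $S_i$. Thus the faces in $B_i$ contribute at most $(\ell_i + \tau_i)/2$ to \eqref{Eq: Faces}.

Suppose that the claim of Step 1 is false. A disc face in $V_0$ that does not run along $K$ has an even number of spans, hence at least two. It follows that every face $F \subset V_0$ has $2\chi(F)$ at most the number of its spans plus the number of times it runs along $K$. These faces run along $K$ twice in all, so they contribute at most $(s_1 + s_2)/2 + 1$. By \eqref{Eq: Faces} and \eqref{Eq: Arcs},
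\[
p + 3 \leq p + (\tau_1 + \tau_2)/4 + 1 \leq p + 2,
\]
a contradiction.

\textbf{Step 2:} Constructing the discs.

Let $F$ be the face from Step 1. Having no span, it runs along only one of $L$ and $R$, say $R$. It has a loop or a tail on each $Q_i$.

We claim that $Q_i$ has one tail at $L$ and one at $R$. Every loop cuts off from the annulus $S_i - \eta(C^*)$ a disc containing a point of $K$, and there are $p$ endpoints at each of $L$ and $R$. If both tails ended at the same one of $L$ and $R$, there would be a loop at the other, and it would cross a tail. If there were no tails, $F$ would supply a loop, so there would be loops at both $L$ and $R$. They would separate the two points of $K \cap S_i$, which are joined by an arc. This proves the claim.

Let $x_i \in K \cap S_i$ be the point joined to $R$ by a tail. Every loop at $R$ surrounds $x_i$ alone. So there is a circle $a_i \subset Q_i$ that separates $R$, $x_i$, the tail between them and all loops at $R$ from $L$ and the other point of $K \cap S_i$. The circles $a_1$ and $a_2$ bound an annulus $\Gamma \subset \bd V_0$ running along $R$. It meets $K$ in $x_1$ and $x_2$, and it contains $\bd F \cap \bd V_0$.

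If $F$ runs along $K$, then it shows that one arc of $K \cap V_0$ is parallel into $\Gamma$. Suppose that it does not. The core $e$ of $\Gamma$ links $C^*$, so $\bd F$ bounds a disc in $\Gamma$. This disc meets $K$, because $\bd F$ crosses $e$ and forms no bigon with it in $\Gamma - K$. By parity it contains both $x_1$ and $x_2$. Together with $F$ it bounds a ball in $V_0$ containing one arc of $K$, which is unknotted by Lemma \ref{Lem: No local knots}.

In both cases one arc of $K \cap V_0$ is parallel into $\Gamma$ by a disc missing the other arc. Pushing $\Gamma$ into $V_0$ past that disc gives an annulus $Z$ with boundary $a_1 \cup a_2$, disjoint from $K \cup C^*$. Collapse $Z$ to its core $a$. The halves of $S_1$ and $S_2$ become four discs with boundary $a$, each meeting $K$ once and $C^*$ once. The arcs of $K$ in the four complementary balls have sum $K$, so at least three are knotted. Deleting a suitable disc completes the proof.
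\end{proof}

The following fact is contained in the work of Mathieu \cite{Ma} and of Kouno, Motegi and Shibuya \cite{KMS}.

\begin{lemma}\label{Lem: Unknot to unknot}
Let $J \cup J'$ be a link of two unknots. If a non-trivial surgery on $J'$ turns $E(J)$ into a solid torus, then the double branched cover of $J \cup J'$ has cyclic fundamental group.
\end{lemma}

\begin{proof}
By \cite[Theorem 1.1]{G}, $J'$ either lies in a ball in $E(J)$ or is a 0- or 1-bridge braid there. In the first case the link is trivial. In the second, $J'$ is the closure of a positive or negative $w$--strand braid with axis $J$. Since $J'$ has genus zero, the braid has $w-1$ crossings, one for each generator. So $J \cup J'$ is the torus link $T(2,\pm 2w)$.
\end{proof}

\begin{theorem}\label{Thm: Two}
If a twisted unknot has two disjoint decomposing spheres of weight two, then the summand between them is trivial. In particular, the conjecture holds whenever the prime decomposition is realized by disjoint spheres of weight two.
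\end{theorem}

\begin{proof}
Suppose not, and take the three discs of Proposition \ref{Prop: Cyclic}. Rename the complementary balls $B_1, B_2, B_3$. Put $V_j = B_j - \eta(C^*)$ and $t_j = K \cap B_j$.

Fix $j$. The sphere $\bd B_j$ has weight two and has a composite knot on the outside, so Sections \ref{Sec: Torus}--\ref{Sec: Sutures} apply to it. Let $\Delta_j$ be a meridian disc of $V_j$ missing $t_j$. The disc that does not lie in $\bd B_j$, punctured by $K$ and $C^*$, is a summing surface with boundary $e \cup a \cup \mu$. It is minimal by Lemma \ref{Lem: Not annulus}. Proposition \ref{Prop: Inequality} gives
\[
2 \geq r(e) + r(a),
\]
so $r(a) = 0$ by Lemma \ref{Lem: Returning}. The curve $a$ is a longitude of $V_j$. Hence $\bd \Delta_j$ can be isotoped, in the complement of $K$, to meet $a$ exactly once.

In the 3--sphere containing $U$, the three discs become annuli joining $C$ to $a$, and they cut that sphere into copies of the $V_j$. Perform surgery on $a$ with the framing given by these annuli. Let $J$ be the image of $U$, and let $J'$ be the core of the surgery. The annuli are capped off to discs with boundary $C$, each meeting $J$ once and $J'$ once. The regions between the discs are the balls $V_j[a]$. So the new manifold is $S^3$, and $J \cup J'$ is the cyclic sum of three 2--string tangles.

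The $j$th tangle consists of $t_j$ and the cocore of the 2--handle of $V_j[a]$. The disc $\Delta_j$ extends to a parallelism of the cocore into the boundary, and $t_j$ is unknotted in the complement of that parallelism. So the tangle is rational. In particular $J$ and $J'$ are unknots.

Both strings of the tangle pass from one of its two bounding discs to the other, so its denominator is not zero. If the denominator were one, the tangle would be a product between the two discs. Then $V_j - \eta(t_j)$ would be a product on a pair of pants, with $e$ the core of a vertical annulus. Adding a 2--handle along $e$ would give a solid torus, although $t_j$ is knotted in $B_j$. So all three denominators are at least two.

The double branched cover of the Montesinos link $J \cup J'$ is therefore Seifert fibered over $S^2$ with three exceptional fibers. Its fundamental group maps onto a triangle group and is not cyclic. However, reversing the surgery on $a$ turns $E(J)$ into the solid torus $E(U)$. This contradicts Lemma \ref{Lem: Unknot to unknot}.
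\end{proof}

\section{Coherent Twists}\label{Sec: Coherent}

We use the labelled graphs and Scharlemann cycles of \cite[Chapter 2]{CGLS}. Suppose that $K$ is composite, and that $U$ bounds a disc $D$ meeting $C$ in $p$ points of the same sign. Since $K$ is non-trivial, $p \geq 1$.

Let $S_1, \ldots, S_k$ be disjoint decomposing spheres, isotoped together so that their total weight $\omega$ is least. Put $P = D \cap X$ and $Q = X \cap \bigcup S_i$. The boundary of a compressing disc for $Q$ would bound a disc in some $S_i - K$. As $E(K)$ is irreducible, we could then reduce $\omega$ by an isotopy. So $Q$ is incompressible. We may assume that $\bd P$ meets $\bd Q$ minimally and that no circle of $P \cap Q$ bounds a disc in $P$.

Regard the discs of $D - P$ as vertices and the arcs of $P \cap Q$ as edges of a graph in $D$. Number the points of $C^* \cap \bigcup S_i$ consecutively along $C^*$, and label the ends of the edges accordingly. Each label appears once at each vertex. By coherence, the labels run in the same direction around every vertex. The parity rule of \cite{CGLS} then shows that an edge between vertices has different labels at its ends.

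A \defn{$j$-cycle} is an oriented cycle of edges, possibly a single loop, in which every edge has label $j$ at its initial end.

\begin{lemma}\label{Lem: No cycles}
For every label $j$, the graph has no $j$-cycle.
\end{lemma}

\begin{proof}
Suppose otherwise. Among all labels $j$ and all $j$-cycles, choose a cycle $\sigma$ bounding an innermost disc $\Omega \subset D$. Let $j'$ be the label next to $j$ on the side of $\Omega$. At every vertex on $\sigma$ or inside it, the edge with label $j'$ lies in $\Omega$. Following these edges gives a $j'$-cycle, which must be $\sigma$ reversed. Any vertices inside $\Omega$ would thus be disconnected from $\sigma$ and would carry a $j$-cycle of their own.

So $\Omega$ is a disc in $P$ with interior disjoint from $Q$. Its edges lie in a single $S_i$. If there are $h$ of them, then $\bd \Omega$ runs $h$ times in the same direction along the arc of $C^*$ from $j$ to $j'$. If $h = 1$, an isotopy across $\Omega$ reduces $\omega$. If $h \geq 2$, a regular neighborhood of $S_i$, that arc and $\Omega$ is a punctured lens space with first homology $\mathbb{Z}/h$, which cannot lie in $S^3$.
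\end{proof}

\begin{theorem}\label{Thm: Coherent}
If a coherent twist of the unknot produces a composite knot $K$, then $K$ has exactly two prime summands and both are 1-bridge braids. Moreover, every decomposing sphere can be isotoped to have weight two.
\end{theorem}

\begin{proof}
At most $2k$ edges reach $\bd D$. If $\omega > 2k$, some label $j$ occurs on none of them, and following the edges labelled $j$ produces a $j$-cycle. So $\omega \leq 2k$, and every $S_i$ has weight two by Lemma \ref{Lem: No local knots}.

Consider only the edges lying in $S_i$. Every vertex has two such edge ends, and each such edge between vertices carries both labels of $S_i$. A cycle of these edges would contradict Lemma \ref{Lem: No cycles}. They therefore form a single path that starts on $\bd D$, passes through all $p$ vertices, and ends on $\bd D$. This path cuts $P$ into two discs, one on each side of $S_i$.

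Let $B$ be either ball bounded by $S_i$. The disc $P \cap B$ makes $K \cap B$ parallel to an arc in the boundary of the solid torus $B - \eta(C^*)$. That arc crosses $e$ exactly $p$ times, always in the same direction. The complementary solid torus has meridian $e$, and the summand in $B$ is obtained by adding an unknotted arc there that misses a meridian disc. So this summand is a 1-bridge braid. If $p = 1$ it is trivial, and hence $p \geq 2$.

Finally, suppose that $K$ has at least three prime summands. Take $k = 3$, with the spheres bounding disjoint balls $B_1, B_2, B_3$. The discs $P \cap B_i$ are disjoint, and each meets $\bd D$ and every vertex. Using these three discs, two vertices and the point $\bd D$, we obtain an embedding of the complete bipartite graph $K_{3,3}$ in the sphere $D/\bd D$. This is impossible.
\end{proof}

\begin{remark}
In any counterexample to Teragaito's conjecture, $C$ crosses every spanning disc of $U$ in both directions. In any family of disjoint, pairwise non-parallel decomposing spheres, at most one has weight two, and that one cuts off a 1-bridge braid. Our methods do not exclude this possibility. They need a sphere of weight two to begin with, and Proposition \ref{Prop: Inequality} gives no contradiction when every boundary curve of type (a) or (b) has $r = 2$.
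\end{remark}

\begin{thebibliography}{CGLS}

\bibitem[A]{A} M. A\"{\i}t Nouh, \emph{Twisting of composite torus knots}, Michigan Math. J. 66 (2017), 37--47.

\bibitem[CGLS]{CGLS} M. Culler, C. McA. Gordon, J. Luecke and P. B. Shalen, \emph{Dehn surgery on knots}, Ann. of Math. (2) 125 (1987), 237--300.

\bibitem[G]{G} D. Gabai, \emph{Surgery on knots in solid tori}, Topology 28 (1989), 1--6.

\bibitem[GS]{GS} C. Goodman-Strauss, \emph{On composite twisted unknots}, Trans. Amer. Math. Soc. 349 (1997), 4429--4463.

\bibitem[HM]{HM} C. Hayashi and K. Motegi, \emph{Only single twist on unknots can produce composite knots}, Trans. Amer. Math. Soc. 349 (1997), 4465--4479.

\bibitem[J]{J} W. Jaco, \emph{Adding a 2-handle to a 3-manifold: an application to property R}, Proc. Amer. Math. Soc. 92 (1984), 288--292.

\bibitem[KMS]{KMS} M. Kouno, K. Motegi and T. Shibuya, \emph{Twisting and knot types}, J. Math. Soc. Japan 44 (1992), 199--216.

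\bibitem[Ma]{Ma} Y. Mathieu, \emph{Unknotting, knotting by twists on disks and property (P) for knots in $S^3$}, Knots 90 (Osaka, 1990), de Gruyter, 1992, 93--102.

\bibitem[M]{M} K. Motegi, \emph{Primeness of twisted knots}, Proc. Amer. Math. Soc. 119 (1993), 979--983.

\bibitem[MS]{MS} K. Motegi and T. Shibuya, \emph{Are knots obtained from a plain pattern always prime?}, Kobe J. Math. 9 (1992), 39--42.

\bibitem[N]{N} F. H. Norwood, \emph{Every two-generator knot is prime}, Proc. Amer. Math. Soc. 86 (1982), 143--147.

\bibitem[S]{S} M. Scharlemann, \emph{Unknotting number one knots are prime}, Invent. Math. 82 (1985), 37--55.

\bibitem[T1]{T1} S. A. Taylor, \emph{Band-taut sutured manifolds}, Algebr. Geom. Topol. 14 (2014).

\bibitem[T2]{T2} S. A. Taylor, \emph{Comparing 2-handle additions to a genus 2 boundary component}, Trans. Amer. Math. Soc. 366 (2014); arXiv:0806.1572.

\bibitem[T3]{T3} S. A. Taylor, \emph{Closures of 1-tangles and annulus twists}, arXiv:2506.11226.

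\bibitem[Te]{Te} M. Teragaito, \emph{Twisting operations and composite knots}, Proc. Amer. Math. Soc. 123 (1995), 1623--1629.

\end{thebibliography}

\end{document}
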